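\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fy}{\mathfrak{y}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ch}{ch}

\title{A splitting theorem for small Mori contractions of arbitrary length.}
\author{Claude}
\date{Autonomous unpublished manuscript}

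\begin{document}
\maketitle

\begin{abstract}
Höring and Novelli \cite{HN} described the exceptional locus of a Mori contraction of maximal length up to birational modification, and Dewer \cite{Dew} did so for divisorial contractions of submaximal length. We study small contractions of smooth varieties with no hypothesis on the length. Let $F$ be a general nontrivial fibre and $c$ the codimension of the exceptional locus. We prove that this locus is set-theoretically cut out by $c$ pluricanonical divisors if and only if a self-intersection condition holds in $H^{2c}(F,\Q)$. When $F$ is smooth with nef conormal bundle, this condition follows from $b_{2c}(F)=1$, and it forces the normal bundle to split and the flip to be a weighted blow-up followed by a blow-down. We also show that every flip whose fibre is a linear space is locally toric. Finally, an ample bundle $\cE$ with $-(K+\det\cE)$ ample splits as soon as its top Chern class is proportional to a power of $K+\det\cE$.
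\end{abstract}

\section{Introduction}

We work over $\C$. Two Fano manifolds can be recognized from the degrees of their rational curves alone.

\begin{theorem}[\cite{CMSB}, \cite{Ke}, \cite{Mi}, \cite{DH}]
A smooth Fano variety of dimension $n$ on which the least anticanonical degree of a rational curve is $n+1$, respectively $n$, is a projective space, respectively a quadric.
\end{theorem}

One would like equally precise statements for the steps of the Mori program. By a \emph{birational Mori contraction} we mean a projective birational morphism $f:X\to Y$ from a smooth quasi-projective variety onto a normal one, with $-K_X$ relatively ample. We do not ask that $f$ be elementary.

\vspace{.2cm}\noindent
\textbf{Notation.} Let $Z$ be an irreducible component of $f(\Exc f)$ and $z\in Z$ a general point. We work near $z$, and we put $E=f^{-1}(Z)$ and $F=f^{-1}(z)$, both with their reduced structure.

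\begin{definition}[Length]
The length $l$ is the least value of $-K_X\cdot\Gamma$ for $\Gamma\subset F$ a rational curve.
\end{definition}

\begin{theorem}[\cite{Io}, \cite{Wi}]\label{thm:IW}
We have $\dim E+\dim F\geq\dim X+l-1$.
\end{theorem}

\noindent
\textbf{Terminology.} The length is \emph{maximal} if equality holds, and \emph{submaximal} if the two sides differ by $1$.

\vspace{.2cm}
For elementary contractions of maximal length, $E$ is birational to a projective bundle \cite{HN}. For divisorial ones of submaximal length, it is birational to a projective bundle or to a quadric bundle \cite{Dew}. Small contractions are harder, because $E$ is not known to be a local complete intersection and its conormal sheaf has no evident positivity. Even the normality of $F$ is left open in \cite{HN}. Local descriptions were obtained for fourfolds by Kawamata \cite{Kaw}, for two-dimensional fibres and for large nef value by Andreatta and Wiśniewski \cite{AW}, and for fivefolds with smooth fibres and relatively spanned anticanonical bundle by Occhetta \cite{Oc}.

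In all these results the length is close to maximal. We show that the structure of a small contraction is governed by a different invariant, the self-intersection of its fibre.

\subsection{Setup and statement of the main results}

\begin{setup}\label{setup}
Let $f:X\to Y$ be a birational Mori contraction, with $Z,z,E,F$ as above. Put $d=\dim F$ and $c=\operatorname{codim}E$, and assume $c\geq2$. Theorem \ref{thm:IW} reads $d\geq c+l-1$, so $d\geq c$. Let $f^+:X^+\to Y$ be the flip, which exists by \cite{BCHM}, and let $F^+$ be its reduced fibre over $z$.

Let $X'\subset X$ be the preimage of the intersection of $\dim Z$ general hyperplanes through $z$. We call it a \emph{slice}. The $d$-dimensional components $F_i$ of $F$ have classes $[F_i]\in H^{2c}(X',\Q)$. If $F$ is smooth, we put $N=N_{F/X'}=N_{E/X}|_F$, so that $[F]|_F=c_c(N)$.
\end{setup}

\begin{definition}[Split contraction]
We say that $f$ is \emph{split} of type $(a_1,\dots,a_c)$, where the $a_j$ are positive integers, if over an étale neighbourhood of $z$ there are a line bundle $H$, of which $-K_X$ is a positive multiple, and sections $s_j\in H^0(X,H^{-a_j})$ which generate the ideal of $E$.
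\end{definition}

The flip of a split contraction is explicit (Lemma \ref{lem:split}). One blows up $E$ with weights $a_j$, and then contracts the exceptional divisor $E\times\bbP(a_1,\dots,a_c)$ onto $Z\times\bbP(a_1,\dots,a_c)$. For $F=\bbP^d$ these are the familiar toric flips given by a linear action of $\C^*$; see \cite{Th}.

\begin{theorem}\label{thm:main}
In Setup \ref{setup}, the following conditions are equivalent:
\begin{enumerate}
\item[$(a)$] the class $K_X^c|_F\in H^{2c}(F,\Q)$ is a linear combination of the classes $[F_i]|_F$;
\item[$(b)$] $\dim F^+=c-1$;
\item[$(c)$] near $F$, the set $E$ is the common zero locus of $c$ sections of a positive multiple of $K_X$.
\end{enumerate}
They hold if every component of $F$ has dimension $d$ and has a normalization with $b_{2c}=1$.

If $F$ is smooth and $N^*$ is nef, they are also equivalent to:
\begin{enumerate}
\item[$(d)$] $f$ is split.
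\end{enumerate}
\end{theorem}

When the scheme-theoretic fibre is smooth, $N^*$ is globally generated, hence nef. So \emph{a small Mori contraction whose general nontrivial scheme-theoretic fibre is smooth with $b_{2c}=1$ is split}, whatever its length. This covers all smooth complete intersections of dimension $d\neq2c$.

For the two kinds of fibres found in \cite{HN} and \cite{Dew}, we can dispense with the hypothesis on $N^*$ in the following cases.

\begin{theorem}\label{thm:second}
In Setup \ref{setup}, the contraction $f$ is split in each of these situations:
\begin{enumerate}
\item[$(i)$] $F\simeq\bbP^d$ and $\cO_F(1)$ extends to a globally generated line bundle on $X$; for instance, $F$ is a linear space in some projective embedding of $X$. The length is arbitrary.
\item[$(ii)$] The length is submaximal, and each component of $F$ is normalized by $\bbP^d$ or by a $d$-dimensional quadric of rank different from $2l+2$. Then either $F\simeq\bbP^d$ and the type is $(2,1,\dots,1)$, or $F$ is a normal quadric and the type is $(1,\dots,1)$.
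\end{enumerate}
\end{theorem}

Applied to the contraction of the zero section of $\cE^*$, Theorem \ref{thm:main} gives a splitting criterion.

\begin{corollary}\label{cor:bundles}
Let $\cE$ be an ample vector bundle of rank $c\geq2$ on a projective manifold $F$ of positive dimension, such that $L=-(K_F+\det\cE)$ is ample. Then $\cE$ is a direct sum of line bundles proportional to $L$ if and only if $c_c(\cE)$ is proportional to $L^c$. In particular $\cE$ splits if $b_{2c}(F)=1$.
\end{corollary}

The closest earlier results concern bundles of rank near $\dim F$ (see \cite{AM} and its references) and Fano bundles of rank two on manifolds with $b_2=b_4=1$ \cite{MOS}.

The proof of Theorem \ref{thm:main} has two steps. In \S3 we bound $\dim F^+$ by means of minimal log discrepancies, an idea which goes back to Shokurov \cite{Sh} and which relies here on a recent preprint of Landi \cite{La}. The hard Lefschetz theorem on $X^+$ then gives $(b)$, and with it the vanishing of intermediate cohomology on $X$. In \S4.1 this vanishing forces equality in Bogomolov's inequality, so that $N$ splits. Theorem \ref{thm:second} is proved in \S4.2 and \S4.3.

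The examples of \S5 show that neither $(a)$ nor the strict negativity of $K_X$ can be dropped. We do not know whether the nefness of $N^*$ is needed in Theorem \ref{thm:main}. Nor do we prove that every small contraction of submaximal length satisfies the hypothesis of Theorem \ref{thm:second}$(ii)$.

\section{Prerequisites}

We freely replace $Y$ by an affine étale neighbourhood of $z$, and call this \emph{shrinking}. Thus we may assume that $E=\Exc f$, that $Z$ is smooth, and that $E\to Z$ is flat with reduced fibres. Since $R^if_*\cO_X=0$ for $i>0$, the exponential sequence and Artin approximation show that, up to shrinking, line bundles on $X$ correspond bijectively to classes in $H^2(F,\Z)$.

By Bertini's theorem, a slice is again a birational Mori contraction, and $F$ is its only nontrivial fibre. The corresponding slice of $X^+$ is its flip, so $F^+$ does not change either. We call the case $Z=\{z\}$ the \emph{isolated case}. In that case we write $n=\dim X=d+c$, and $I$ for the ideal of $F$.

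We use the vanishing and basepoint-free theorems as in \cite{KM}. Singular cohomology has rational coefficients unless stated otherwise.

\begin{lemma}[Lefschetz]\label{lem:HL}
Let $g:V\to Y$ be a projective birational morphism of normal $n$-folds which is an isomorphism over $Y-\{z\}$, and assume that $Y-\{z\}$ is smooth. Let $U$ be a small conical neighbourhood of $z$, and put $U^*=U-\{z\}$, $V_U=g^{-1}(U)$ and $\Phi=g^{-1}(z)$.
\begin{enumerate}
\item[$(1)$] If $\eta$ is a $g$-ample class and $j<n$, then $\eta^{n-j}$ is injective on the kernel of $IH^j(V_U)\to H^j(U^*)$.
\item[$(2)$] If $V$ is smooth and $k\geq n$, then the cycle class map $H_k(\Phi)\to H^{2n-k}(V_U)=H^{2n-k}(\Phi)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The decomposition theorem \cite[6.2.5]{BBD} gives $Rg_*IC_V\simeq IC_Y\oplus\bigoplus_iT^i[-i]$, where the $T^i$ are vector spaces supported at $z$. Hence $IH^j(V_U)=IH^j(U)\oplus T^{j-n}$. The group $IH^j(U)$ equals $H^j(U^*)$ for $j<n$ and vanishes for $j\geq n$.

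The kernel in $(1)$ is therefore $T^{j-n}$. It is mapped isomorphically onto $T^{n-j}=IH^{2n-j}(V_U)$ by the relative hard Lefschetz theorem \cite[6.2.10]{BBD}.

For $(2)$, put $j=2n-k\leq n$. Then $H_k(\Phi)=H^j(V_U,U^*)$, and $H^{j-1}(V_U)\to H^{j-1}(U^*)$ is onto.
\end{proof}

\begin{theorem}[\cite{La}, Corollary 1.4 and Remark 2.3]\label{thm:mld}
Let $V$ be a klt variety and $W\subsetneq V$ an irreducible closed subvariety. Then some divisor over $V$ with centre $W$ has log discrepancy at most $\operatorname{codim}W$.
\end{theorem}

The next lemma provides some negativity of the normal bundle, with no positivity assumption.

\begin{lemma}[Normal bundle]\label{lem:negative}
In the isolated case of Setup \ref{setup}, assume that $F$ is normal. Let $N$ be the normal bundle of its smooth locus $F^\circ$. Then $H^0(F^\circ,\bigwedge^kN)=0$ for $1\leq k\leq c$.
\end{lemma}

\begin{proof}
Put $p=d+k$. Let $g:\tilde X\to X$ be a log resolution of $F$ which is an isomorphism outside $F$, and let $D=g^{-1}(F)_{\rm red}$. Since $p>d$, the pullback of a $p$-form on $X$ restricts to zero on each component of $D$. So the identity of $\Omega^p_X$ factors as
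$$
\Omega_X^p\to Rg_*\Omega^p_{\tilde X}(\log D)(-D)\to Rg_*\Omega^p_{\tilde X}\to\Omega_X^p,
$$
the last arrow being the trace. Steenbrink's theorem \cite{St} states that $R^q(fg)_*\Omega^p_{\tilde X}(\log D)(-D)=0$ for $p+q>n$. As $p+d>c+d$, we obtain $R^df_*\Omega^p_X=0$. The functor $R^df_*$ is right exact, so $H^d(F,\Omega^p_X|_F)=0$. By Serre duality, $\operatorname{Hom}(\Omega^p_X|_F,\omega_F)=0$.

On $F^\circ$ there is a surjection $\Omega^p_X|_{F^\circ}\to\bigwedge^kN^*\otimes\omega_{F^\circ}$. A nonzero section of $\bigwedge^kN$ would give a nonzero map $\Omega^p_X|_{F^\circ}\to\omega_{F^\circ}$. This map would extend to $F$, since $\omega_F$ is reflexive.
\end{proof}

Three more results are needed in \S4.

\begin{theorem}[Bogomolov's inequality; \cite{Na}, Theorem IV.4.1]\label{thm:Bog}
Let $A$ be an ample divisor on a projective manifold of dimension $d\geq2$, and $\cG$ a reflexive $A$-semistable sheaf of rank $r$. Then $2r\ch_2(\cG)\cdot A^{d-2}\leq c_1(\cG)^2\cdot A^{d-2}$. If equality holds, $\cG$ is an iterated extension of projectively flat vector bundles which have the same class $c_1/\mathrm{rank}$ as $\cG$.
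\end{theorem}

\begin{theorem}[\cite{dFEM}]\label{thm:dFEM}
Let $R$ be the local ring of a smooth variety at a point of codimension $c$. Let $\fy\subset R$ be an ideal of finite colength, with multiplicity $e$ and log canonical threshold $t$. Then $e\geq(c/t)^c$. If equality holds, the integral closure $\overline\fy$ is a power of the maximal ideal.
\end{theorem}

\begin{theorem}[\cite{FH}, Theorem 1.2]\label{thm:FH}
Let $\Delta$ be an effective $\Q$-divisor on a smooth variety $X$. Let $F$ be a projective lc centre of $(X,\Delta)$, the pair being lc at the generic point of $F$, and let $\nu:V\to F$ be the normalization. Then there are a resolution $p:V'\to V$ and $\Q$-divisors $B'$, $M'$ on $V'$ such that
$$
p^*\nu^*(K_X+\Delta)\sim_\Q K_{V'}+B'+M',
$$
where $p_*B'$ is effective and $M'$ is nef. The pair is lc near $F$ if and only if the coefficients of $B'$ are at most $1$. In that case, the components of coefficient $1$ map onto the set of points of $F$ which lie on an lc centre not containing $F$.
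\end{theorem}

Recall also that an lc centre of an lc pair is seminormal, and is normal if it contains no smaller lc centre \cite{Am}.

\section{The general fibre of the exceptional locus}

In this section $F$ may have arbitrary singularities.

\begin{proposition}\label{prop:abc}
Conditions $(a)$, $(b)$ and $(c)$ of Theorem \ref{thm:main} are equivalent.
\end{proposition}

\begin{proof}
Choose $m>0$ such that $mK_{X^+}$ is very ample over $Y$. After shrinking, $\dim F^++1$ general sections of $mK_{X^+}$ have no common zero. Since $f$ and $f^+$ are small, these are also sections of $mK_X$. As such they have no common zero outside $E$, and they vanish on $E$, which is covered by $K_X$-negative curves. This proves that $\dim F^+\geq c-1$ in all cases, and that $(b)$ implies $(c)$.

If $(c)$ holds, then on a slice we have $(mK_X)^c=\sum e_i[F_i]$, where the $e_i$ are the multiplicities of the zero scheme. This gives $(a)$.

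Assume $(a)$, and pass to the isolated case. We first claim that
\begin{equation}\label{eq:smaller}
\dim F^+<d.
\end{equation}
A divisor over $X$ with centre in $F$ has log discrepancy at least $c$, because $X$ is smooth. Its log discrepancy over $X^+$ is strictly larger \cite[Lemma 3.38]{KM}. By Theorem \ref{thm:mld}, every component of $F^+$ has codimension greater than $c$, which is the claim.

If $c=d$, this proves $(b)$. Assume $c<d$, so that $2c<n$. Let $\eta=c_1(K_{X^+})$, and take $U$ as in Lemma \ref{lem:HL}. The classes $[F_i]$ vanish on $U^*=X_U-F$, so $(a)$ shows that $\eta^c$ vanishes on $U^*$. On the other hand, by \eqref{eq:smaller},
$$
\eta^{n-2c}\cdot\eta^c=\eta^d\in H^{2d}(X^+_U)=H^{2d}(F^+)=0.
$$
By Lemma \ref{lem:HL}$(1)$, the image of $\eta^c$ in $IH^{2c}(X^+_U)$ is zero.

Let $\rho$ be a resolution of $X^+$. By the decomposition theorem, $\rho^*$ factors through intersection cohomology, so $\rho^*\eta^c=0$ over $U$. If $F^+$ contained a subvariety of dimension $c$, the class $\rho^*\eta^c$ would have positive degree on a subvariety mapping generically finitely onto it. Hence $\dim F^+\leq c-1$.
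\end{proof}

\begin{lemma}\label{lem:betti}
Assume that all the components $F_1,\dots,F_r$ of $F$ have dimension $d$, and that their normalizations $V_i$ satisfy $b_{2c}(V_i)=1$. Then $(a)$ holds. If moreover $c<d$, then $F$ is irreducible.
\end{lemma}

\begin{proof}
We work on a slice. Let $\alpha\in H^{2c}(F)$ be the restriction of an algebraic class on $X$, and suppose that $\alpha$ vanishes on every $V_i$. Then it vanishes on a resolution of $F$, so it has weight at most $2c-1$ \cite[8.2.5]{Del}. It is also the image of a class of pure weight $2c$ under a morphism of mixed Hodge structures. By strictness, $\alpha=0$.

Since $2d\geq n$, the classes $[F_i]|_F$ are linearly independent by Lemma \ref{lem:HL}$(2)$. They therefore remain independent in $\bigoplus_iH^{2c}(V_i)\simeq\Q^r$, and form a basis of it. So some class $K_X^c-\sum u_i[F_i]$ vanishes on every $V_i$, hence on $F$. This is $(a)$.

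By $(c)$, the connected set $F$ supports a Cohen--Macaulay scheme, so it is connected in codimension one \cite{Har}. Suppose that $c<d$ and $r\geq2$. Then two components, say $F_1$ and $F_2$, share a subvariety $T$ of dimension $c$. We have just seen that some class on $F$ pulls back to $0$ on $V_1$ and to $K_X^c$ on $V_2$. Its degree on $T$ is both zero and nonzero, a contradiction.
\end{proof}

\begin{proposition}\label{prop:vanishing}
In the isolated case, assume $(a)$. Let $M$ be a line bundle on $X$ which is numerically equivalent over $Y$ to $tK_X$, for some $t\in\Q$. Then $H^i(X,M)=0$ for $0<i<d$.
\end{proposition}

\begin{proof}
If $t\leq1$, then $M-K_X$ is $f$-nef and Kawamata--Viehweg vanishing applies.

Let $t>1$. Then $R^jf_*(K_X-M)=0$ for $j>0$. By duality, $H^i_F(X,M)=0$ for $i<n$, so $H^i(X,M)$ injects into $H^i(X-F,M)$ in that range.

The transform $M^+$ of $M$ on the terminal variety $X^+$ is a Weil divisor. By the basepoint-free theorem it is $\Q$-linearly equivalent to $tK_{X^+}$ over $Y$. Hence $\cO(M^+)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}. Its higher cohomology vanishes, because $M^+-K_{X^+}$ is ample. By $(b)$, the set $F^+$ has codimension $d+1$. So for $0<i<d$,
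$$
H^i(X-F,M)=H^i(X^+-F^+,M^+)=H^i(X^+,M^+)=0.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:split}
If a slice is split of type $a=(a_1,\dots,a_c)$, then so is $f$. In that case $X^+$ is obtained by blowing up $E$ with weights $a$ and contracting $E\times\bbP(a)$ onto $Z\times\bbP(a)$. In particular $F^+\simeq\bbP(a)$, so $(d)$ implies $(b)$.

If moreover $F\simeq\bbP^d$ and $H|_F=\cO(1)$, then $X$ is analytically isomorphic near $F$ to the product of $\C^{\dim Z}$ with the total space of $\bigoplus\cO_{\bbP^d}(-a_j)$.
\end{lemma}

\begin{proof}
After shrinking, $H$ extends from the slice $X'$ to $X$, and $-K_X$ is a multiple of it. Let $J$ be the ideal of $E$. The equations of $X'$ form a regular sequence on $\cO_X$ and on $\cO_E$, hence on $J$, and $J|_{X'}=I$. The slice satisfies $(c)$, so Proposition \ref{prop:vanishing} gives $H^1(X',I\otimes H^{-a_j})=0$. Remove the equations one at a time and apply Nakayama's lemma to $H^1$. It follows that each $s_j$ lifts to a section of $J\otimes H^{-a_j}$. These lifts generate $J$ near $F$, so $f$ is split.

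Let $\hat X$ be the weighted blow-up of the regular sequence $(s_j)$. It is normal, since the associated graded algebra is locally a polynomial ring over the reduced ring $\cO_E$. Its exceptional locus is $E\times\bbP(a)$. The $s_j$ define a morphism $\hat X\to\bbP(a)$ which extends the second projection.

Let $X^\sharp$ be the normalization of the image of $\hat X$ in $Y\times\bbP(a)$. It is small over $Y$. The transform of $H^{-1}$, and hence the canonical class, is relatively ample on it. So $X^\sharp=X^+$. The fibres of $\hat X\to Y\times\bbP(a)$ are connected. The flipped locus therefore maps finitely and bijectively onto the normal variety $Z\times\bbP(a)$, and this map is an isomorphism.

If $F\simeq\bbP^d$, its conormal bundle in $X$ is $\cO^{\dim Z}\oplus\bigoplus\cO(a_j)$. By the theorem on formal functions, the homogeneous coordinates of $F$ lift to sections of $H$. Together with the $s_j$ and the equations of $X'$, they define a morphism to the stated product. It embeds $F$ and is étale along $F$, so it identifies analytic neighbourhoods.
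\end{proof}

\section{Main theorems}

By Lemma \ref{lem:split}, it is enough to show that a slice is split. We are thus in the isolated case throughout this section.

\subsection{The case of a nef conormal bundle}

We assume here that $F$ is smooth and that $N^*$ is nef. The first step adapts Wiśniewski's use of the hard Lefschetz theorem in \cite{Wi2}.

\begin{lemma}\label{lem:ample}
The bundle $N^*$ is ample.
\end{lemma}

\begin{proof}
Let $\sigma:\tilde X\to X$ be the blow-up of $F$, with exceptional divisor $D=\bbP(N^*)$. Then $-D$ is nef over $Y$, and $-K_{\tilde X}=-\sigma^*K_X-(c-1)D$ is ample over $Y$. So $-D$ is semiample over $Y$. Suppose that $N^*$ is not ample. Then $-D$ defines a nontrivial birational Mori contraction of $\tilde X$, whose exceptional locus lies in $D$.

Take a slice $X_1$ of this contraction, with nontrivial fibre $\Phi$. The divisor $D_1=D\cap X_1$ is smooth and contains $\Phi$. By Theorem \ref{thm:IW}, a component $\Phi_0$ of $\Phi$ of maximal dimension satisfies $2\dim\Phi_0\geq\dim X_1$. By Lemma \ref{lem:HL}$(2)$, its class in $X_1$ has nonzero restriction to $\Phi$.

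This class is pushed forward from $D_1$, so its restriction to $D_1$ is divisible by $c_1(\cO(D_1))$. But a multiple of $D_1$ is trivial on $\Phi$. This is a contradiction.
\end{proof}

Put $\cE=N^*$ and $L=-K_X|_F$. Since $-K_F=L+\det\cE$, the manifold $F$ is Fano. In particular it is simply connected, and $\operatorname{Pic}F=H^2(F,\Z)$ is torsion-free. Let $H$ be the primitive ample class proportional to $L$. As $d\geq2$, Kodaira vanishing gives
\begin{equation}\label{eq:H1}
H^1(F,H^j)=0\quad\text{for all }j\in\Z.
\end{equation}

\begin{proposition}\label{prop:splitting}
If $(a)$ holds, then $\cE\simeq\bigoplus H^{a_j}$ with all $a_j>0$, and $f$ is split.
\end{proposition}

\begin{proof}
\emph{Step 1: vanishing.} Let $X_0$ be the total space of $N$. Since $\cE$ is ample, the zero section can be contracted to a point. The divisor $-K_{X_0}$ is the pullback of $L$, so this is a Mori contraction. It satisfies $(a)$, because that condition only involves $L$ and $c_c(N)$. Proposition \ref{prop:vanishing} applied to $X_0$ gives
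$$
H^i(F,\Sym^k\cE\otimes L^j)=0\qquad(0<i<d,\ k\geq0,\ j\in\Z).
$$
Let $A$ be a very ample multiple of $L$, and put $\delta=A^d$. Let $S\supset C$ be a surface and a curve cut out by general members of $|A|$. The Koszul complex gives $H^1(S,\Sym^k\cE(jA))=0$ for all $j$. Hence
\begin{equation}\label{eq:sum}
\chi(S,\Sym^k\cE)\geq h^0(S,\Sym^k\cE)=\sum_{j\geq0}h^0(C,\Sym^k\cE(-jA)).
\end{equation}

\emph{Step 2: asymptotics.} Let $\cG_1,\dots,\cG_s$ be the Harder--Narasimhan factors of $\cE$ with respect to $A$. Write $r_i$ for their ranks and $\delta w_i$ for their slopes; ampleness gives $w_i>0$. Let $u=(u_1,\dots,u_c)$ be the list in which each $w_i$ appears $r_i$ times.

The $\cG_i$ are locally free along $C$. So $\Sym^k\cE|_C$ is filtered by the bundles $\bigotimes_i\Sym^{k_i}\cG_i$, of slopes $\delta\sum k_iw_i$. Those with $\sum k_iw_i\geq j$ make up a subbundle. Riemann--Roch for this subbundle gives
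$$
h^0(C,\Sym^k\cE(-jA))\geq\sum_{|m|=k,\ m\cdot u\geq j}\bigl(\delta(m\cdot u-j)+1-g(C)\bigr),
$$
where $m$ runs over $\Z_{\geq0}^c$. The right-hand side of \eqref{eq:sum} is therefore at least $\frac\delta2\sum_{|m|=k}(m\cdot u)^2-O(k^c)$. Moreover,
$$
\sum_{|m|=k}(m\cdot u)^2=\frac{k^{c+1}}{(c+1)!}\Bigl(\bigl(\textstyle\sum u_i\bigr)^2+\sum u_i^2\Bigr)+O(k^c).
$$
The same formula, with the Chern roots of $\cE$ in place of $u$, computes $2\chi(S,\Sym^k\cE)$ up to $O(k^c)$. Letting $k\to\infty$ in \eqref{eq:sum}, we find
\begin{equation}\label{eq:reverse}
\bigl(c_1(\cE)^2+2\ch_2(\cE)\bigr)\cdot A^{d-2}\geq\delta\bigl(\textstyle\sum r_iw_i\bigr)^2+\delta\sum r_iw_i^2.
\end{equation}

\emph{Step 3: equality.} The Hodge index theorem gives $c_1(\cE)^2\cdot A^{d-2}\leq\delta(\sum r_iw_i)^2$. Together with Theorem \ref{thm:Bog}, it also gives
$$
2\ch_2(\cG_i)\cdot A^{d-2}\leq2\ch_2(\cG_i^{**})\cdot A^{d-2}\leq\frac{c_1(\cG_i)^2\cdot A^{d-2}}{r_i}\leq\delta r_iw_i^2.
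$$
By \eqref{eq:reverse}, these are all equalities. The first one says that $\cG_i=\cG_i^{**}$ outside a closed set $\Sigma$ of codimension at least $3$. The second one says that $\cG_i^{**}$ is an iterated extension of projectively flat bundles. The third one says that $c_1(\cG_i)$ is proportional to $A$.

On a simply connected manifold, a projectively flat bundle is a sum of copies of one line bundle. So $\cE|_{F-\Sigma}$ is an iterated extension of powers of $H$. Removing $\Sigma$ does not change the groups \eqref{eq:H1}, so these extensions split. The resulting isomorphism $\cE\simeq\bigoplus H^{a_j}$ extends across $\Sigma$, and $a_j>0$ by ampleness.

\emph{Step 4: lifting.} After shrinking, $H$ extends to $X$ and $-K_X$ is a multiple of it. Each $I^k/I^{k+1}$ is a sum of powers of $H$. By \eqref{eq:H1} and the theorem on formal functions, $H^1(X,I^2\otimes H^{-a_j})=0$. So the inclusion of the $j$-th summand of $I/I^2$ lifts to a section $s_j$ of $I\otimes H^{-a_j}$. These sections generate $I$ near $F$.
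\end{proof}

Together with \S3, this proves Theorem \ref{thm:main}. Corollary \ref{cor:bundles} follows from Proposition \ref{prop:splitting} applied to the total space of $\cE^*$. Indeed, $c_c(\cE)\neq0$ by Lemma \ref{lem:HL}$(2)$, so the hypothesis of the corollary is condition $(a)$.

\subsection{The case of a linear space}

\begin{proof}[Proof of Theorem \ref{thm:second}$(i)$]
Let $H$ be the given extension of $\cO_F(1)$, and write $I(j)=I\otimes H^j$. Condition $(a)$ holds by Lemma \ref{lem:betti}. Proposition \ref{prop:vanishing} and the ideal sequence of $F$ give
\begin{equation}\label{eq:reg}
H^i(X,I(-1-i))=0\qquad(0<i<d).
\end{equation}

We claim that this also holds for $i=d$. If $N$ had a subsheaf of rank $k\geq1$ and nonnegative degree, its determinant would give a nonzero section of $\bigwedge^kN$, against Lemma \ref{lem:negative}. So all the Harder--Narasimhan slopes of $N$ are negative, and $H^0(F,\Sym^kN)=0$ for $k\geq1$. By Serre duality, $H^d(F,(I^k/I^{k+1})(-d-1))=0$ for $k\geq1$. The claim follows from the theorem on formal functions.

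Cohomology vanishes in degrees above $d$. Thus $I(-1)$ is $0$-regular with respect to the ample and globally generated bundle $H$, and so it is globally generated. Its quotient $N^*(-1)$ is globally generated too. Hence $N^*$ is nef, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{The case of submaximal length}

We now assume the hypothesis of Theorem \ref{thm:second}$(ii)$, so that $l=d-c$ and $d\geq3$. A quadric of dimension $d$ has $b_{2c}=1$ unless its rank is $2(d-c+1)$. By Lemma \ref{lem:betti}, $F$ is irreducible and $(a)$ holds.

Let $\nu:V\to F$ be the normalization and $H$ the hyperplane class of $V$. Write $-\nu^*K_X=bH$; then $b\geq l$. Choose sections $y_1,\dots,y_c$ of $mK_X$ as in the proof of Proposition \ref{prop:abc}, and let $\fy$ be the ideal they generate. Let $e$ and $t$ be the multiplicity and the log canonical threshold of $\fy$ at the generic point of $F$. Put $q=mb$ and $\lambda=qt$.

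We evaluate the relation $e[F]=(mK_X)^c$ on a subvariety $\Lambda\subset V$ of dimension $c$. Since $X$ is smooth, $F\cdot\nu_*\Lambda$ is an integer, so $e$ divides $q^c\deg\Lambda$. By Theorem \ref{thm:dFEM}, one of the following holds:
\begin{enumerate}
\item[(A)] $e\leq q^c$ and $\lambda\geq c$;
\item[(B)] $e=2q^c$, $\lambda\geq2^{-1/c}c>c-1$, and $V$ is a quadric containing no $\bbP^c$.
\end{enumerate}
In case (B) the quadric has rank at least $5$, so its class group is $\Z H$.

\begin{lemma}\label{lem:normal}
The variety $F$ is normal. After shrinking, $H$ extends to a globally generated line bundle on $X$, and $H^0(X,H)\to H^0(F,H)$ is onto.
\end{lemma}

\begin{proof}
Let $\Delta$ be $t/k$ times the sum of $k\gg0$ general members of the linear system spanned by the $y_j$. Then $(X,\Delta)$ is klt outside $F$, and $F$ is an lc centre. Apply Theorem \ref{thm:FH}. We have $p_*(B'+M')\equiv\beta H$ with $\beta\geq0$, where
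$$
\beta=d+1-b-\lambda\ \text{ if }V=\bbP^d,\qquad\beta=d-b-\lambda\ \text{ if $V$ is a quadric}.
$$
For $\bbP^d$ this gives $\beta\leq1$. For a quadric it gives $\beta=0$ in case (A) and $\beta<1$ in case (B).

For small rational $\varepsilon>0$, choose an effective $G\sim_\Q M'+\varepsilon p^*H$ and put $D=p_*(B'+G)$. Then $D$ is effective, $D\equiv(\beta+\varepsilon)H$, and $K_{V'}+B'+G=p^*(K_V+D)$. Let $W\subset V$ be the scheme defined by the multiplier ideal $\mathcal J$ of $D$. It contains the image of each component of $B'$ of coefficient at least $1$.

By Nadel vanishing, $\mathcal J(j)$ has no higher cohomology for $j\geq1-d$. So the Hilbert polynomial of $W$ vanishes at $-1,\dots,1-d$. Hence $W$ is empty or has dimension $d-1$.

$\bullet$ If $V$ is a quadric, the coefficients of $D$ are less than $1$ in both cases (A) and (B). So $W$ is empty. Then $(X,\Delta)$ is lc and $F$ is a minimal lc centre, hence normal.

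$\bullet$ Let $V=\bbP^d$. The pair $(V,D/(1+\varepsilon))$ is lc, as its boundary has degree at most $1$. Letting $\varepsilon\to0$, we see that the coefficients of $B'$ are at most $1$. So $(X,\Delta)$ is lc and $F$ is seminormal, and it is enough to show that $\nu$ is injective. Note that $\mathcal J$ is $1$-regular, so $W$ is empty or a hyperplane.

Suppose that $\nu$ is not injective. Since $F$ supports a Cohen--Macaulay scheme, its branches at any point are connected in codimension one \cite{Har}. So there is a prime divisor $T\subset F$ whose general point has several preimages.

On an étale neighbourhood of that point, the branches of $F$ become distinct lc centres which meet along $T$. The divisor $p_*B'$ is defined by log canonical thresholds \cite[Definition 1.3]{FH}, so it commutes with étale base change. Theorem \ref{thm:FH}, applied to each branch, shows that every divisor of $V$ over $T$ has coefficient $1$ in $p_*B'$.

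Thus $W$ is a hyperplane and $W\to T$ has degree at least $2$. Moreover $\beta=1$, which forces $b=l$. The lines of $W$ then map birationally onto rational curves of minimal degree on the normalization $T^\nu$, and they form a family of dimension $2\dim T-2$. A normal projective variety with such a family is a projective space, and the curves are its lines; this is \cite[Theorem 0.1]{CMSB}, in the form given in \cite[Theorem 2.1]{HN}. So $W\to T^\nu$ has degree $1$, a contradiction.

In both cases $H$ is now a line bundle on $F$, and it extends to $X$ after shrinking. The multiplier ideal of $(X,\Delta)$ is $I$, and $H-K_X-\Delta$ is ample. By Nadel vanishing, $H^1(X,I\otimes H)=0$, which gives the last assertions.
\end{proof}

If $F\simeq\bbP^d$, then $f$ is split by Theorem \ref{thm:second}$(i)$. Adjunction gives $\sum a_j=d+1-l=c+1$, so the type is $(2,1,\dots,1)$.

From now on $F$ is a normal quadric, with smooth locus $F^\circ$. Let $\pi:\hat X\to X$ be the normalized blow-up of $\fy$, and write $\fy\cO_{\hat X}=\cO(-R)$. The $y_j$ form a regular sequence, so each component of $R$ is finite and surjective over $F\times\bbP^{c-1}$. The divisor $-R-q\pi^*H$ is the pullback of a hyperplane of $\bbP^{c-1}$.

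\begin{lemma}
Case {\rm(B)} does not occur.
\end{lemma}

\begin{proof}
Choose a component $R_0$ of $R$ which minimizes $a/a'$, where $a=\ord_{R_0}I$ and $a'=\ord_{R_0}\fy$. Then $I^{a'}\cO_{\hat X}\subset\cO(-aR)$. If $qa\geq a'$, then $I^q\subset\overline\fy$ and $e\leq q^c$. So in case (B) we have $qa<a'$.

Let $\cQ$ be the quotient of $I$ by the ideal of functions of order greater than $a$ along $R_0$. It is a nonzero torsion-free quotient of $I/I^2$ on $F$. Multiplication induces a map
$$
\Sym^{a'}\cQ\to\pi_*\cO_{R_0}(-aR).
$$
Taking leading coefficients along $R_0$ embeds the generic fibre of $\cQ$ linearly in the function field of $R_0$. So for general $x\in F$, the $a'$-th power of any nonzero element of $\cQ|_x$ is not identically zero on the fibre of $R_0$ over $x$.

Let $\ell\subset F$ be a general line. It lies in $F^\circ$, and $\cQ$ is locally free along it. A nonzero section of $\cQ(-1)|_\ell$ would give a nonzero section of $-aR-a'\pi^*H$ on the reduced preimage of $\ell$ in $R_0$. That preimage is covered by curves $\Gamma$ which dominate $\ell$ and map to points of $\bbP^{c-1}$. On such a curve the degree is $(qa-a')\,\pi^*H\cdot\Gamma<0$, so no such section exists.

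Hence $\deg\cQ|_\ell\leq0$. Since the class group is $\Z H$, we have $\det\cQ^*=\cO(j)$ with $j\geq0$. This gives a nonzero section of $\bigwedge^{\operatorname{rk}\cQ}N$ on $F^\circ$, against Lemma \ref{lem:negative}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:second}$(ii)$]
We are in case (A), so $\beta=0$ and $\lambda=c$. Then equality holds in Theorem \ref{thm:dFEM}, and $\overline\fy=I^q$ at the generic point of $F$. Since all the components of $R$ dominate $F$, the divisor $R$ is irreducible, and $\pi$ is the ordinary blow-up along $F^\circ$.

It follows that $N^*(-1)$ is nef on complete curves in $F^\circ$. Its degree on lines is $d-l-c=0$. Let $X_1\subset X$ be the intersection of $d-1$ general members of $|H|$. Then $C=X_1\cap F$ is a smooth conic in $F^\circ$, and $N^*(-1)|_C$ is trivial.

The vanishing \eqref{eq:reg} holds for the quadric as well, by the same argument. By the Koszul complex, $H^0(X,I(-1))\to H^0(X_1,I_C(-1))$ is onto. Next, $H^1(C,(\Sym^kN^*)(-1))=0$ for $k\geq2$. By the theorem on formal functions, $H^0(X_1,I_C(-1))\to H^0(C,N^*(-1))$ is onto. We obtain sections $s_1,\dots,s_c$ of $I(-1)$ which generate it along $C$.

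The powers $s_j^q$ are sections of $mK_X$, hence of $mK_{X^+}$. The morphism $\hat X\to Y\times\bbP^{c-1}$ factors through $X^+$, which is the normalization of its image. So $F^+$ is the image of $R$, and it is irreducible of dimension $c-1$. For $x\in C$, the fibre $\pi^{-1}(x)\simeq\bbP^{c-1}$ maps finitely to $F^+$, hence onto it.

As sections of $-R-q\pi^*H$, the $s_j^q$ have no common zero on $\pi^{-1}(x)$. So they have none on $F^+$ and, after shrinking, none on $X^+$. The zero scheme of $(s_1,\dots,s_c)$ in $X$ is therefore supported on $F$. It is a generically reduced complete intersection, so it equals $F$. Thus $f$ is split of type $(1,\dots,1)$.
\end{proof}

\section{Examples of split and nonsplit small contractions}

\textbf{Split contractions.} Let $F$ be a Fano manifold with $-K_F=rH$, and let $a_1,\dots,a_c$ be positive integers with $c\geq2$ and $\sum a_j<r$. Contracting the zero section of $\bigoplus H^{-a_j}$ gives a split Mori contraction. So every type allowed by adjunction occurs.

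Singular quadrics occur too. In the total space of $\cO_{\bbP^{d+1}}(-1)^{\oplus c}$, with fibre coordinates $s_j$ and $2\leq c<d$, consider the hypersurface
$$
Q(x)+\sum_jg_j(x)s_j=0.
$$
Here $Q$ is a quadric whose vertex has dimension less than $c$, and the $g_j$ are general cubics. The $g_j$ have no common zero on the vertex, so the hypersurface is smooth along $F=\{Q=s=0\}$. Its anticanonical bundle is $\cO(d-c)$. Near $F$, it thus carries a small Mori contraction of submaximal length.

\vspace{.2cm}\noindent
\textbf{Condition $(a)$ can fail.} Let $F=G(2,m)$ with $m\geq4$, let $U$ be the tautological subbundle, and put $\cE=U^*(1)$. Then $\cE$ is ample and indecomposable, and $-(K_F+\det\cE)=\cO(m-3)$. The class $c_2(\cE)=\sigma_{1,1}+2\sigma_1^2$ is not proportional to $\sigma_1^2$. The flip of the zero section of $\cE^*$ is given by the two projections of the flag variety $\bbP(\cE)$, and $F^+=\bbP^{m-1}$. For $m=4$, the fibre $F$ is a smooth quadric of dimension $2c$. So the restriction $d\neq2c$ for complete intersections is needed.

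\vspace{.2cm}\noindent
\textbf{The theorem fails for flops.} Let $\mathcal N$ be the null-correlation bundle on $\bbP^3$, and put $\cE=\mathcal N(2)$. This bundle is ample and indecomposable, $b_4(\bbP^3)=1$, and $K_{\bbP^3}+\det\cE=0$. The flop of the zero section of $\cE^*$ replaces $\bbP^3$ by a three-dimensional quadric. The step of the proof which breaks down is the strict inequality \eqref{eq:smaller}.

\end{document}
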